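# Compact Einstein–Maxwell Instantons of Bianchi Type IX

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Euclidean Einstein–Maxwell equations with cosmological constant are solved for all diagonal Bianchi type IX metrics on closed simply connected four-manifolds. No self-duality, Kähler condition or axial symmetry is assumed. We prove that every non-Einstein solution is axially symmetric, and hence belongs to one of two explicit families on the Hirzebruch surfaces. This extends the recent vacuum classification of Broder and Donovan to a matter-coupled system.

## 1. Introduction

Ishihara, Kubotani and Fukuyama [1] recovered the classical Bianchi IX instantons from the constraints and evolution equations of Ashtekar's formalism [2]. With a cosmological constant they imposed axial symmetry, and they proposed the method for systems with matter. For compact vacuum instantons the assumption of axial symmetry has now been removed by Broder [3], with the remaining cases supplied by Donovan [4]. Their theorem says that a closed simply connected Einstein four-manifold with isometry group of dimension at least three is, up to scale, the round $S^4$, the Fubini–Study $\mathbb{CP}^2$, the product of two equal round spheres, or Page's metric.

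With a Maxwell field the equations are

$$dF=d{*F}=0,\qquad R_{\mu\nu}=\Lambda g_{\mu\nu}+2F_{\mu\lambda}F_\nu{}^{\lambda}-\tfrac12 g_{\mu\nu}F_{\lambda\rho}F^{\lambda\rho}.\tag{1.1}$$

LeBrun [5] found all the $U(2)$-invariant conformally Kähler solutions on the Hirzebruch surfaces $\Sigma_n$ (see also [6]), and asked whether uniqueness persists without $U(2)$ invariance. We reduce the symmetry to $SU(2)$ and assume no complex structure. A metric is called *diagonal* if on the principal orbits it reads

$$g=dt^2+a^2\sigma_1^2+b^2\sigma_2^2+c^2\sigma_3^2,\qquad d\sigma_1=\sigma_2\wedge\sigma_3\ \text{ (cyclic)},\tag{1.2}$$

with $a,b,c$ functions of $t$.

**Theorem.** *Let $(g,F)$ solve (1.1), for some real $\Lambda$, on a closed simply connected four-manifold $M$. Let $SU(2)$ act isometrically with three-dimensional principal orbits. Suppose that $g$ is diagonal, or that the principal isotropy group has order at least three. Then either $g$ is Einstein, and so appears in the list above, or $g$ is $U(2)$-invariant and is, up to scale, one of the metrics (5.2)–(5.4) on some $\Sigma_n$, $n\ge1$.*

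The explicit metrics are LeBrun's. The new statement is that there are no triaxial ones. From [3] we take the idea of studying invariant regions for the chiral connection and its curvature. In the vacuum case, on the manifolds that concern us, a maximum principle for ratios of $a,b,c$ suffices [3,4]. It fails for one sign of the Maxwell stress, and that is the sign of every solution with $n\geq2$. Most of the paper deals with this sign.

Section two reduces the problem to ordinary differential equations. Section three derives bounds on a hypothetical triaxial solution, and section four shows that it cannot exist. The axially symmetric solutions are listed in section five. Section six discusses the hypotheses.

## 2. General Framework

From now on $g$ is not Einstein.

### 2-(i) Topology and the Maxwell field

The self-dual and anti-self-dual parts $F^\pm$ are harmonic, hence $SU(2)$-invariant. The trace-free Ricci tensor is a nonzero multiple of $F^+\otimes F^-$ under $S^2_0T^*M\cong\Lambda^+\otimes\Lambda^-$. So neither part vanishes identically, and the Euler number of $M$ is at least four.

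Since $M$ is simply connected, the orbit space is an interval $[0,T]$ whose ends are singular orbits [7]. Each is a point, an $\mathbb{RP}^2$ or an $S^2$, and their Euler numbers add up to that of $M$. Hence both are two-spheres (bolts), and the principal isotropy group is cyclic, say $\mathbb Z_n$.

Suppose first that $g$ is diagonal. Put $(a_1,a_2,a_3)=(a,b,c)$, and let $(i,j,k)$ be cyclic. Maxwell's equations give

$$F^\pm=\sum_i d(f_i^\pm\sigma_i),\qquad \dot f_i^\pm=\pm\frac{a_i}{a_ja_k}f_i^\pm .$$

Each $f_i^\pm$ vanishes everywhere or nowhere on $(0,T)$. The Ricci tensor of (1.2) is diagonal, so $f_i^+f_j^-=0$ for $i\ne j$. Thus both parts of $F$ lie along a single axis, which we label $1$. In an orthonormal frame,

$$R_{00}=R_{11}=\Lambda+E,\quad R_{22}=R_{33}=\Lambda-E,\qquad E=\frac{q}{b^2c^2},\tag{2.1}$$

where $q=-4f_1^+f_1^-$ is a nonzero constant. Since $E$ is bounded, it is $a$ that vanishes at both bolts. Therefore $M=\Sigma_n$.

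If $n\ge3$, the metric is automatically diagonal. The group $\mathbb Z_n$ rotates the $(\sigma_2,\sigma_3)$ plane nontrivially, so $F^\pm$ lie along $\sigma_1$ and the metric has a $2\times2$ block $B(t)$. Then (2.1) holds with $E=q/\det B$. The momentum constraint $R_{01}=0$ says $[B,\dot B]=0$, so $B$ and $\dot B$ can be diagonalized together at one time. The evolution equations are invariant under $(\sigma_1,\sigma_3)\to(-\sigma_1,-\sigma_3)$. By uniqueness of their solutions, $B$ stays diagonal.

The smoothness conditions at $t=0$ are as follows [8], and likewise at $t=T$:

- $a$ is odd and $\dot a(0)=n/2$;
- $b^2+c^2$ is even;
- $b^2-c^2$ is $t^{4/n}$ times a smooth even function.

Unless $n\in\{1,2,4\}$, the isotropy forces $b\equiv c$.

### 2-(ii) Field equations

The Ricci components of (1.2) are given by

$$\frac{1}{abc}\frac{d}{dt}\Big(abc\,\frac{\dot a_i}{a_i}\Big)=\frac{a_i^4-(a_j^2-a_k^2)^2}{2a^2b^2c^2}-R_{ii},\qquad \sum_i\frac{\ddot a_i}{a_i}=-R_{00}.\tag{2.2}$$

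The Ashtekar connection and its field strength have components

$$\alpha_i=\frac{a_j^2+a_k^2-a_i^2}{2a_ja_k}+\dot a_i,\qquad \mu_i=\frac{\alpha_i-\alpha_j\alpha_k}{a_ja_k}.$$

In these variables (2.1) becomes

$$\dot\alpha_i=-a_i\mu_i-2aE\,\delta_{i1},\qquad \mu_1+\mu_2+\mu_3=\Lambda-E.\tag{2.3}$$

We fix the lapse by $d\tau=a\,dt/(bc)$, so that $\tau\in[0,L]$ with $L<\infty$. A prime denotes $d/d\tau$. Define

$$m=bc,\quad y=\frac{a^2}{m},\quad u=\log\frac bc,\quad z=-\frac{m'}{m},\quad Q=\frac{4q}{m},$$

$$C=\cosh u,\quad s=\sinh u,\quad S=2C-y,\quad U=yu',\quad \kappa=\frac{2s}{y}.$$

Equations (2.1) and (2.2) give a system from which $\Lambda$ has dropped out:

$$y''=zy'+2y-2C-\frac{4s^2}{y}-Q,\qquad Q'=zQ,\tag{2.4}$$

$$U'=zU+\frac{2sS}{y},\tag{2.5}$$

$$z'=\frac{1-z^2}{2}+\frac{U^2-4s^2}{2y^2}.\tag{2.6}$$

With $\xi=U-2s$ and $\eta=U+2s$, Eq. (2.5) takes the forms

$$\xi'=\Big(z-\frac{2C}{y}\Big)\xi-2s(1-z),\qquad \eta'=\Big(z+\frac{2C}{y}\Big)\eta-2s(1+z).\tag{2.7}$$

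Where $u\neq0$ we also use $v=U/(2s)$, which satisfies

$$v'=\frac{2C}{y}(1-v^2)-1+zv.\tag{2.8}$$

The system has two symmetries. The exchange $b\leftrightarrow c$ changes the signs of $u,\xi,\eta$. The *reflection* $\tau\to L-\tau$ changes the signs of $z,U,v$ and exchanges $\xi$ with $-\eta$.

We repeatedly use the following standard fact. If a locally Lipschitz system has $x_i'\ge0$ whenever $x_i=0$ and all $x_j\ge0$, then the orthant $\{x_j\ge0\}$ is forward invariant.

## 3. Bounds on Triaxial Solutions

In this section and the next we assume $u\not\equiv0$. Then $n\in\{1,2,4\}$.

Near $\tau=0$ the variable $\tau$ is a smooth function of $t^2$ with nonzero derivative. Hence $y,z,Q,C$ are smooth in $\tau$, and

$$y=n\tau+O(\tau^2),\qquad u=\tau^{2/n}\tilde u(\tau)$$

with $\tilde u$ smooth. Regarded as a linear equation for $u$, Eq. (2.5) has a regular singular point with exponents $\pm2/n$. So $\tilde u(0)\ne0$, and we may take $\tilde u(0)>0$. It follows that $v$ is smooth at $0$, and (2.8) gives

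$$v(0)=1,\qquad v'(0)=-\frac{n\,(1-z(0))}{n+4},\qquad \kappa^2=O(1/\tau).\tag{3.1}$$

The reflected statements hold at $L$. In particular $u(0)=u(L)=0$.

### 3-(i) The sign of $q$

At the maximum of $|u|$, Eq. (2.5) gives $S\le0$. Hence $\max y\ge2\max C$. At the maximum of $y$, Eq. (2.4) then gives

$$Q\ge 2y-2C-\frac{4s^2}{y}=\frac{2(y-2C)(y+C)+4}{y}>0 .$$

So $q>0$.

### 3-(ii) The bound $|z|<1$ on $(0,L)$

We first show $z(0)<1$. We have

$$u'=\frac{\xi+2s}{y},\qquad (z-1)'=-\frac{1+z}{2}(z-1)+\frac{\xi(\xi+4s)}{2y^2}.$$

Together with (2.7), this shows that the orthant $\{u\ge0,\ \xi\ge0,\ z\ge1\}$ is forward invariant. A solution which enters it with $u>0$ has $u$ increasing and cannot satisfy $u(L)=0$.

If $z(0)>1$, the solution enters this orthant at once, by (3.1). If $z(0)=1$, write (2.8) as

$$(v-1)'=-\Big[\frac{2C}{y}(1+v)-z\Big](v-1)+(z-1).$$

The bracket is positive near $0$, so $|v-1|\le\tau\sup_{[0,\tau]}|z-1|$. Equation (2.6) and $\kappa^2=O(1/\tau)$ now give $|z'|\le\text{const}\cdot\sup_{[0,\tau]}|z-1|$. Hence $z=v=1$ near $0$, and the solution again enters the orthant.

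Thus $z(0)<1$, and by reflection $z(L)>-1$. By (3.1),

$$|v|<1,\ \text{ that is, }\ \xi\eta<0,\quad\text{near both ends of }(0,L).\tag{3.2}$$

Suppose that $z\le-1$ somewhere in $(0,L)$. Then there is an interior point with $z\le-1$ and $\xi\eta\le0$. If points with $z\le-1$ accumulate at $0$, this follows from (3.2). Otherwise take the first such point, where $z=-1$ and $z'\le0$, and use (2.6).

After exchanging $b$ and $c$ if necessary, the variables $(x_1,x_2,x_3)=(-\xi,\eta,-1-z)$ are nonnegative there. They obey

$$\begin{aligned}
x_1'&=(z-2C/y)\,x_1+\tfrac12(x_1+x_2)(2+x_3),\\
x_2'&=(z+2C/y)\,x_2+\tfrac12(x_1+x_2)\,x_3,\\
x_3'&=\tfrac12(1-z)\,x_3+x_1x_2/(2y^2).
\end{aligned}$$

So they stay nonnegative, which contradicts $z(L)>-1$. Hence $z>-1$ on $(0,L)$, and by reflection $z<1$.

### 3-(iii) If $2|s|\ge y$, then $|v|<1$

Here we use the connection. Its components satisfy

$$\frac{\alpha_2}{b}+\frac{\alpha_3}{c}=\frac am(1-z),\qquad \frac{\alpha_2}{b}-\frac{\alpha_3}{c}=\frac am\,\frac{\xi}{y}.$$

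Near $\tau=0$ we have $\xi/y\to0$, so $\alpha_2$ and $\alpha_3$ are positive.

Suppose that $|\xi|\ge y(1-z)$ somewhere, and let $\tau_1$ be the first such point. There one of $\alpha_2,\alpha_3$ vanishes and the other is positive, say $\alpha_2=0<\alpha_3$. Since $\dot\alpha_2\le0$, Eq. (2.3) gives $\alpha_1\le0$.

The variables $\beta=(-\alpha_1,-\alpha_2,\alpha_3)$ satisfy

$$\dot\beta_i=-\frac{a_i}{a_ja_k}(\beta_i-\beta_j\beta_k)+2aE\,\delta_{i1},$$

with $E>0$. They therefore stay nonnegative, and $\xi\le-y(1-z)<0$ on $[\tau_1,L)$.

At a zero of $\eta$ in this interval, $\eta'=\frac12(1+z)\xi<0$. If $\eta$ were ever nonpositive, it would stay negative up to $L$, contrary to (3.2). Hence $\xi\eta<0$ on $[\tau_1,L)$.

We have shown that $|\xi|\ge y(1-z)$ implies $|v|<1$. By reflection, so does $|\eta|\ge y(1+z)$. If $2|s|\ge y$, then $|\xi|+|\eta|\ge2y$, so one of these two inequalities holds.

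### 3-(iv) The bound $S\le2$

Let $(\tau_1,\tau_2)$ be a component of the set where $S>2$, that is, where $(C-1)/y>\frac12$. Put

$$X=y\Big(\log\frac{C-1}{y}\Big)'=2(C+1)v-y'.$$

Then $X(\tau_1)\ge0$. This is clear if $\tau_1>0$, and $X(0)=4-n\geq0$. By reflection $X(\tau_2)\le0$.

On the other hand, (2.4) and (2.8) give

$$\frac{(mX)'}{m}=\frac{8s^2+4(C+1)(1-v^2)}{y}-2-2y+Q .$$

On the component we have $y<2(C-1)\le2|s|$, so $|v|<1$ by 3-(iii). The right-hand side therefore exceeds $4(C+1)-2-4(C-1)=6$. This is a contradiction.

### 3-(v) The function $z$ crosses zero only upwards

Put $J=y^2+U^2-4s^2$, which vanishes at $\tau=0$. Then

$$z'=\frac{J}{2y^2}-\frac{z^2}{2},\qquad J'=2zU^2-2yS'.\tag{3.3}$$

At a critical point of $S$, Eqs. (2.4) and (2.5) give

$$S''=S\,(3+\kappa^2-u'^2)-(1-u'^2)\frac{4-S^2}{y}+Q .$$

Suppose that $J\le0$ there. Then $\kappa^2-u'^2\ge1$ and $y\le2|s|$. The last inequality gives $S>0$. Since $y^2-4s^2=4-S^2-2Sy$, it also gives $(4-S^2)/y\le2S$. Together with $S\le2$, this shows

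$$S'=0,\quad J\le0\quad\Longrightarrow\quad S''\ge2S+Q>0.\tag{3.4}$$

Now suppose $z(\tau_0)=0$ and $z'(\tau_0)\le0$ at an interior point, so that $J(\tau_0)\le0$. By reflection we may assume $S'(\tau_0)\le0$. By (3.4), $S'<0$ just to the left of $\tau_0$. Let $(\tau_1,\tau_0)$ be the maximal interval on which $S'<0$.

Apply the orthant principle to (3.3), backwards in $\tau$. It gives $J\le0$ and $z\ge0$ on this interval, and hence $J'>0$. If $\tau_1>0$, then $S'(\tau_1)=0$, and (3.4) contradicts $S'<0$ to the right of $\tau_1$. If $\tau_1=0$, then $J(\tau_0)>J(0)=0$, again a contradiction.

So $z'>0$ at every interior zero of $z$. There is therefore a $\tau_z\in[0,L]$ with

$$z<0\ \text{ on }(0,\tau_z),\qquad z>0\ \text{ on }(\tau_z,L).\tag{3.5}$$

## 4. Absence of Triaxial Solutions

We shall show that $y$ must increase on the left of $\tau_z$ and decrease on its right in incompatible ways.

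Let $\tau_u$ be the first interior zero of $u'$. Then $v>0$ on $[0,\tau_u)$ and $v(\tau_u)=0$. By (2.5), $S(\tau_u)\le0$.

### 4-(i) Three identities

On $[0,\tau_u]$ define

$$\gamma=\frac{(1+z)v}{1+v},\qquad W=2S+\gamma y,\qquad \chi=y'-W,$$

$$\Psi=y''+\tfrac12(3-z)y',\qquad \Phi=\Psi-\tfrac12\kappa^2y\,v(3+v).$$

Note that $\gamma<2$. Equations (2.4), (2.6) and (2.8) give

$$\begin{aligned}
2yv'&=(1+v)\big[(1-v)W-(1-z)yv\big],\\
\Psi&=\tfrac12(3+z)y'+2y-2C-4s^2/y-Q,\\
\Psi'&=\tfrac12(3+z)\Psi+\tfrac14\kappa^2(3+v^2)y'-\kappa^2v(y+4C)-zQ .
\end{aligned}$$

Using these, together with $(\kappa^2y)'=\kappa^2(4Cv-y')$, we obtain

$$W'=-\tfrac12(3-z)W-(2-\gamma)\chi+\tfrac12\kappa^2y\,v(3+v),\tag{4.1}$$

$$\chi'=\theta\chi+\Phi,\qquad \theta=\frac{(1+z)(1-v)}{2(1+v)},\tag{4.2}$$

$$\Phi'=\tfrac12(3+z)\Phi+\tfrac34\kappa^2(1+v)^2\chi-zQ.\tag{4.3}$$

The last two are the Bianchi identities of the connection of opposite chirality. Its field strengths $\bar\mu_i$ satisfy $m(\bar\mu_2-\bar\mu_3)=s(1+v)\chi/y$ and $m(\bar\mu_2+\bar\mu_3-2\bar\mu_1-4E)=\Phi$.

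### 4-(ii) A point where $y'$, $\chi$ and $\Phi$ are positive

We have $W(0)=4$ and $\chi(0)=n-4\le0$. By (4.1), $W$ stays positive as long as $\chi\le0$. But $W(\tau_u)=2S(\tau_u)\le0$. Hence $\chi$ is positive somewhere in $(0,\tau_u)$.

Let $\tau_1$ be the infimum of the points where $\chi>0$. Then $\chi(\tau_1)=0$ and $y'(\tau_1)=W(\tau_1)>0$. Apply the mean value theorem to $\chi\,e^{-\int\theta}$, between a nearby point where $\chi>0$ and the preceding zero of $\chi$. By (4.2) we obtain a point $\tau_b\in(0,\tau_u)$ with

$$y'>0,\qquad\chi>0,\qquad\Phi>0\qquad\text{at }\tau_b.\tag{4.4}$$

### 4-(iii) Propagation up to $\tau_z$

We claim that

$$y'(\tau)>0\quad\text{for all }\tau\in(0,L)\text{ with }\tau_b\le\tau\le\tau_z.\tag{4.5}$$

On this range $-zQ\ge0$. By (4.2) and (4.3), $\chi$ and $\Phi$ stay positive up to $\min(\tau_u,\tau_z)$. So $\Psi\ge\Phi>0$. Thus $y''>-\frac12(3-z)y'$, and $y'$ stays positive. This proves the claim if $\tau_z\le\tau_u$.

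Suppose $\tau_u<\tau_z$, and write $C_u,s_u$ for the values of $C,s$ at $\tau_u$. At that point $S\le0$ and $S'=-y'<0$. By (2.5), $u$ decreases immediately afterwards. Let $(\tau_u,\tau_2)\subset(\tau_u,\tau_z)$ be the maximal interval on which $y'>0$ and $C<C_u$. The function $u$ may change sign on it, so we no longer use $v$.

First consider

$$\mathcal E=\tfrac12U^2+2(C-C_u)(y-C-C_u).$$

It vanishes at $\tau_u$, and on the interval

$$\mathcal E'=zU^2+2(C-C_u)y'<0.$$

Since $\mathcal E\ge0$ wherever $C=C_u$, the function $C$ cannot return to $C_u$ at an interior endpoint $\tau_2$.

Next consider

$$\tilde\Psi=\tfrac12(3+z)y'+2y-2C_u-4s_u^2/y-Q .$$

On the interval $\tilde\Psi\le\Psi$, and $\tilde\Psi(\tau_u)=\Psi(\tau_u)>0$. By (2.6), $z'\ge\frac12(1-z^2)-2s^2/y^2$. Hence

$$\tilde\Psi'\ \ge\ \tfrac12(3+z)\Psi+\frac{4s_u^2-s^2}{y^2}\,y'-zQ\ \ge\ \tfrac12(3+z)\tilde\Psi .$$

So $\Psi\ge\tilde\Psi>0$, and $y'$ cannot vanish at an interior endpoint $\tau_2$ either. Therefore $\tau_2=\tau_z$, and (4.5) follows.

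### 4-(iv) The contradiction

Apply 4-(ii) and 4-(iii) to the reflected solution. They give an interior point $\hat\tau_b$, lying beyond the last zero of $u'$, such that

$$y'(\hat\tau_b)<0,\qquad y'(\tau)<0\ \text{ for all interior }\tau\text{ with }\tau_z\le\tau\le\hat\tau_b .\tag{4.6}$$

In particular $\tau_b<\hat\tau_b$. There are three cases.

- If $\tau_z\ge\hat\tau_b$, then (4.5) and (4.6) conflict at $\hat\tau_b$.
- If $\tau_z\le\tau_b$, then (4.4) and (4.6) conflict at $\tau_b$.
- If $\tau_b<\tau_z<\hat\tau_b$, then (4.5) and (4.6) conflict at $\tau_z$.

Hence $u\equiv0$, that is, $b\equiv c$.

## 5. Solutions with Axial Symmetry

It remains to integrate the equations for $b=c$. The outcome is known [5], and we include the short derivation to complete the proof.

Put $dx=a\,dt$ and $P=a^2m$. Then $m_x=-z$, and (2.6) shows that $(1-z^2)/m$ is constant. Therefore

$$m=m_0+m_1x+m_2x^2,\qquad m_1^2-4m_0m_2=1 .$$

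Equations (2.1) and (2.2) give $P_{xx}=2-4\Lambda m$. Rescale $g$ and translate $x$ so that $x\in[-1,1]$. Regularity at the bolts requires

$$P(\pm1)=0,\qquad P_x(\pm1)=\mp n\,m(\pm1).$$

Integrating $P_{xx}$ against $1$ and $x$, we find

$$4\Lambda\big(m_0+\tfrac13m_2\big)=2+n(m_0+m_2),\qquad m_1(4\Lambda-3n)=0.\tag{5.1}$$

The metric is then

$$g=\frac mP\,dx^2+\frac Pm\,\sigma_1^2+m(\sigma_2^2+\sigma_3^2),\qquad P=(1-x^2)\Big[\frac n2m+\Big(\frac n2-\frac\Lambda3\Big)m_2(1-x^2)\Big].\tag{5.2}$$

Evaluating (2.2) at $x=-1$ gives $q=m\big(\Lambda m-1+\frac n2m_x\big)\big|_{x=-1}$.

### 5-(i) The case $m_1=0$

Positivity of $m$ gives, for any $n\ge1$ and $0<k<1$,

$$\begin{gathered}
m=\frac{1-k^2x^2}{2k},\qquad \Lambda=\frac{3\,[4k+n(1-k^2)]}{4(3-k^2)},\\
q=\frac{(1-k^2)\,[\,n(3+6k^2-k^4)-4k(3+k^2)\,]}{16k^2(3-k^2)} .
\end{gathered}\tag{5.3}$$

For $n\ge2$ we have $q>0$, because the bracket in $q$ is at least $2(1-k)(3-3k+3k^2+k^3)$. For $n=1$, the root of $q=0$ gives Page's metric.

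### 5-(ii) The case $m_1\ne0$

Now (5.1) gives $\Lambda=3n/4$ and $m_0=1/n$, so

$$nm=\big[1+\tfrac n2(m_1+1)x\big]\big[1+\tfrac n2(m_1-1)x\big].$$

Positivity on $[-1,1]$ requires $n(1+|m_1|)<2$. Up to $x\to-x$ we obtain, for $0<k<1$,

$$n=1,\qquad m=1+kx-\tfrac14(1-k^2)x^2,\qquad \Lambda=\tfrac34,\qquad q=-\frac{(1-k^2)(9-k^2)}{64}.\tag{5.4}$$

All of these metrics do occur. In both cases $\Lambda>0>m_2$, so the bracket in (5.2) is concave in $x$. It is positive at $x=\pm1$, hence throughout, and $g$ is a smooth metric on $\Sigma_n$. Its Ricci tensor has $R_{00}=R_{11}$, $R_{22}=R_{33}$ and trace $4\Lambda$. The contracted Bianchi identity then gives (2.1). So (1.1) holds with

$$F=d\big[(c_+e^{\tau}+c_-e^{-\tau})\,\sigma_1\big],\qquad -4c_+c_-=q .$$

This completes the proof of the Theorem.

## 6. Discussion

For compact diagonal Bianchi IX instantons with a non-trivial Maxwell stress, axial symmetry and $\Lambda>0$ are consequences of regularity. In particular, within this class LeBrun's uniqueness statements hold with $SU(2)$ in place of $U(2)$, and without assuming that the metric is conformally Kähler.

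The proof uses the inequality $n\le4$ in three places: $\kappa^2=O(1/\tau)$, $X(0)\ge0$ and $\chi(0)\le0$. All three are borderline at $n=4$, which is the type of bolt found in the Atiyah–Hitchin metric and the largest value at which a smooth bolt can be triaxial.

When the principal orbits are lens spaces $S^3/\mathbb Z_n$ with $n\ge3$, the classification covers every $SU(2)$-invariant solution. For orbits $S^3$ and $\mathbb{RP}^3$ we have assumed a diagonal metric, and this hypothesis cannot simply be deleted. The product of two round spheres of different radii is Kähler with constant scalar curvature, and hence solves (1.1) [5]. It is not Einstein. The diagonal subgroup of $SO(3)\times SO(3)$ acts on it with principal orbits $\mathbb{RP}^3$, and no circle of isometries commutes with this action. Whether these products are the only non-diagonal solutions is not settled here.
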